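# The structure of exact factorizations of tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in any exact factorization $\mathcal B=\mathcal A\bullet\mathcal C$ of tensor categories, the adjoint subcategories of the factors commute canonically, and $\mathcal B_{\rm ad}\simeq\mathcal A_{\rm ad}\boxtimes\mathcal C_{\rm ad}$. Neither semisimplicity nor finiteness is needed. For finite tensor categories in characteristic zero we then describe all exact factorizations. Each is, in an essentially unique way, a fiber product of a crossed action on $\mathcal A$ and a crossed action on $\mathcal C$ whose pentagon axioms fail by opposite 4-cocycles. For fusion categories, the resulting cohomology class vanishes exactly for bicrossed products, and every class occurs. This answers two questions of Müller, Peña Pollastri and Plavnik. We also prove that weakly group-theoretical fusion categories are closed under all factorizations, exact or not, which answers a question of Gelaki in a stronger form.

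## 1. Introduction

We work over an algebraically closed field $\Bbbk$. Tensor categories are as in [EGNO]: locally finite, rigid, and with simple unit. Tensor subcategories are full and closed under subquotients, direct sums, tensor products and duals.

An *exact factorization* $\mathcal B=\mathcal A\bullet\mathcal C$ is a tensor category $\mathcal B$ with embeddings of $\mathcal A$ and $\mathcal C$ such that $\otimes:\mathcal A\boxtimes\mathcal C\to\mathcal B$ is an equivalence of abelian categories. Taking duals shows that this condition is symmetric in $\mathcal A$ and $\mathcal C$. For fusion categories and finite tensor categories it agrees with the definitions in [G] and [BG]. An *equivalence* of exact factorizations is a tensor equivalence that intertwines the embeddings up to monoidal isomorphism.

### Previous results

Gelaki introduced exact factorizations and showed that every extension of fusion categories is Morita equivalent to one [G, Theorem 4.1]. He asked for a description of all exact factorizations with given factors [G, Question 3.10]. He also asked whether $\mathcal A\bullet\mathcal C$ is weakly group-theoretical when $\mathcal A$ and $\mathcal C$ are ([G, Question 4.9], [N2, Question 6.10]).

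Müller, Peña Pollastri and Plavnik [MPP1] determined the Grothendieck ring of an exact factorization of fusion categories. They proved that $\mathcal B_{\rm ad}=\mathcal A_{\rm ad}\bullet\mathcal C_{\rm ad}$, and that the universal grading groups form an exact factorization $U(\mathcal B)=U(\mathcal A)U(\mathcal C)$. They constructed the bicrossed product $\mathcal A\bowtie\mathcal C$ and asked two questions.

* Is every exact factorization a bicrossed product? If not, how much can the associativity differ? [MPP1, Question 3]
* Can the associativity of $\mathcal B_{\rm ad}$ differ from that of the Deligne product? [MPP1, end of §4]

The first question has a positive answer when one factor is $\mathrm{Vec}_G$ [MPP2], by way of Natale's work [N1].

The strongest general result is due to Etingof, Nikshych and Ostrik [ENO3, Theorem 1.2]. They consider semisimple exact factorizations with the fusion rules of $\mathcal A\boxtimes\mathcal C$. They show that such a factorization is the Deligne product if $U(\mathcal A)=U(\mathcal C)=1$, or if one factor has neither nontrivial gradings nor nontrivial tensor structures on its identity functor. With [MPP1], this presents every exact factorization of fusion categories as an iterated graded extension of a Deligne product. As they note, this description is implicit, since it requires Brauer–Picard groups and graded extensions at every stage.

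In the nonsemisimple setting, bicrossed products of Hopf algebras have been classified for particular pairs of factors; see [ABM, Ag].

### New results

For a tensor category $\mathcal D$, let $L_{\mathcal D}=\int^{X}X\otimes{}^*X\in\operatorname{Ind}\mathcal D$. Let $\mathcal D_{\rm ad}$ be the tensor subcategory generated by the finite length subobjects of $L_{\mathcal D}$. For semisimple $\mathcal D$ this is the usual adjoint subcategory. For finite $\mathcal D$ in characteristic zero it is the trivial component of the universal grading (Lemma 4.2).

**Theorem A.** *Let $\mathcal B=\mathcal A\bullet\mathcal C$ be an exact factorization of arbitrary tensor categories, in any characteristic. Then $a\boxtimes c\mapsto a\otimes c$ has a canonical structure of a tensor equivalence*
$$\mathcal A_{\rm ad}\boxtimes\mathcal C_{\rm ad}\simeq\mathcal B_{\rm ad}.$$

This answers the second question above. Its semisimple case with $U(\mathcal A)=U(\mathcal C)=1$ gives [ENO3, Theorem 1.2(i)]. For a large class of Hopf algebras, including Taft algebras and quantized enveloping algebras, it implies that every bicrossed product is a generalized quantum double (Corollary 3.1).

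Theorems B, C and D assume $\operatorname{char}\Bbbk=0$. All cochains are normalized.

Let $G$ be a finite group and $w\in Z^4(G,\Bbbk^\times)$. A *$(G,w)$-category* $\mathcal D=\bigoplus_{g\in G}\mathcal D_g$ consists of:

* a finite tensor category $\mathcal D_1$ and invertible $\mathcal D_1$-bimodule categories $\mathcal D_g$;
* bimodule equivalences $\otimes:\mathcal D_g\boxtimes_{\mathcal D_1}\mathcal D_{g'}\to\mathcal D_{gg'}$;
* associativity isomorphisms of bimodule functors.

These data must be the canonical ones whenever a degree equals $1$. The pentagon for objects of degrees $g_1,\dots,g_4$ must commute up to the scalar $w(g_1,\dots,g_4)$. Such structures appear in [ENO1, §8] and [JOY].

A $(G,1)$-category is the same as a faithfully $G$-graded finite tensor category ([ENO1, §8], [DN2, Theorem 8.5]). The *fiber product* $\mathcal D\boxtimes_G\mathcal D'=\bigoplus_g\mathcal D_g\boxtimes\mathcal D'_g$ of a $(G,w)$-category and a $(G,w')$-category is a $(G,ww')$-category. For a subgroup $H$ we write $\mathcal D_H=\bigoplus_{h\in H}\mathcal D_h$.

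For an exact factorization of groups $G=HK$, let $C^\bullet(G;H,K)$ be the complex of $\Bbbk^\times$-valued cochains on $G$ that restrict trivially to $H$ and to $K$. Its cohomology fits into the Kac exact sequence
$$H^3(G)\to H^3(H)\oplus H^3(K)\to H^4(G;H,K)\to H^4(G)\to H^4(H)\oplus H^4(K).$$

**Definition.** Let $\mathcal A,\mathcal C$ be finite tensor categories, and put $H=U(\mathcal A)$ and $K=U(\mathcal C)$. An *anomalous matched pair* on $(\mathcal A,\mathcal C)$ consists of:

1. a group $G$ with an exact factorization $G=HK$, and a cocycle $w\in Z^4(G;H,K)$;
2. a $(G,w)$-category $\tilde{\mathcal A}$ with $\tilde{\mathcal A}_H=\mathcal A$, and a graded tensor functor $s:\mathrm{Vec}_K\to\tilde{\mathcal A}_K$, $k\mapsto s_k$;
3. a $(G,w^{-1})$-category $\tilde{\mathcal C}$ with $\tilde{\mathcal C}_K=\mathcal C$, and a graded tensor functor $t:\mathrm{Vec}_H\to\tilde{\mathcal C}_H$, $h\mapsto t_h$.

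Item 2 does not involve $\mathcal C$, and item 3 does not involve $\mathcal A$. The factors interact only through $(G,w)$. For $w=1$, item 2 amounts to a crossed action of $K$ on $\mathcal A$ (see §6). Equivalence of anomalous matched pairs is defined in §5.

**Theorem B.** *The fiber product $\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$ is an exact factorization of $\mathcal A$ and $\mathcal C$. This gives a bijection from equivalence classes of anomalous matched pairs on $(\mathcal A,\mathcal C)$ to equivalence classes of exact factorizations $\mathcal A\bullet\mathcal C$.*

In particular, every exact factorization has an invariant $\operatorname{ob}(\mathcal B)=[w]\in H^4(G;H,K)$.

**Theorem C.**

1. *An exact factorization $\mathcal B$ of fusion categories is equivalent to a bicrossed product if and only if $\operatorname{ob}(\mathcal B)$ is trivial.*
2. *Let $G=HK$ be any exact factorization of a finite group. Every class in $H^4(G;H,K)$ equals $\operatorname{ob}(\mathcal B)$ for some group-theoretical $\mathcal B=\mathcal A\bullet\mathcal C$ with $U(\mathcal A)=H$ and $U(\mathcal C)=K$.*

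This answers both parts of [MPP1, Question 3]. Counterexamples to its first part are given in §6.

**Theorem D.** *Let $\mathcal A,\mathcal C$ be fusion subcategories of a fusion category $\mathcal B$. Suppose every simple object of $\mathcal B$ is a summand of some $a\otimes c$ with $a\in\mathcal A$, $c\in\mathcal C$. If $\mathcal A$ and $\mathcal C$ are weakly group-theoretical, then so is $\mathcal B$.*

There is no condition on $\mathcal A\cap\mathcal C$. The case $\mathcal A\cap\mathcal C=\mathrm{Vec}$ is Gelaki's question. By [G, Theorem 4.1], it shows that weakly group-theoretical fusion categories, and weakly group-theoretical semisimple Hopf algebras, are closed under extensions. That special case can also be deduced by combining [MPP1] and [ENO3], but their arguments require exactness.

All four theorems rest on Proposition 2.2: each tensor subcategory determines a central object, and the two central objects attached to a factorization centralize each other.

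## 2. The central object of a subcategory

We suppress associators. Duals have evaluations $X^*\otimes X\to\mathbf 1$ and $X\otimes{}^*X\to\mathbf 1$. The tensor product of $\operatorname{Ind}\mathcal B$ is exact and preserves colimits in each variable. Natural transformations are extended to ind-objects by colimits.

A *half-braiding* on $M\in\operatorname{Ind}\mathcal B$ with respect to a tensor subcategory $\mathcal D$ is a natural family $b_V:V\otimes M\to M\otimes V$, for $V\in\mathcal D$, such that $b_{\mathbf 1}=\mathrm{id}$ and $b_{V\otimes W}=(b_V\otimes\mathrm{id})(\mathrm{id}\otimes b_W)$. It is automatically invertible, with
$$b_V^{-1}=(\mathrm{id}_{V\otimes M}\otimes\mathrm{ev}_V)(\mathrm{id}_V\otimes b_{V^*}\otimes\mathrm{id}_V)(\mathrm{coev}_V\otimes\mathrm{id}_{M\otimes V}).\tag{1}$$
So $b_V$ and $b_{V^*}$ determine each other. It follows that *two half-braidings on $M$ that agree at $V$ agree on the tensor subcategory generated by $V$.*

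Let $\mathcal C\subset\mathcal B$ be a tensor subcategory. For $V,Y\in\operatorname{Ind}\mathcal B$, call a natural transformation $\theta_X:V\otimes X\to Y\otimes X$ ($X\in\mathcal B$) *$\mathcal C$-linear* if $\theta_{X\otimes c}=\theta_X\otimes\mathrm{id}_c$ for all $c\in\mathcal C$. Write $\mathrm{Nat}_{\mathcal C}(V,Y)$ for the space of these.

Let $P=P_{\mathcal B/\mathcal C}$ be the largest quotient of $L_{\mathcal B}$ in which each structure map $X\otimes c\otimes{}^*c\otimes{}^*X\to P$ equals the evaluation of $c$ followed by $X\otimes{}^*X\to P$. The structure maps give a $\mathcal C$-linear transformation $\rho_X:X\to P\otimes X$. Since $V\otimes-$ preserves colimits, we have bijections
$$\mathrm{Hom}(V\otimes P,Y)\cong\mathrm{Nat}_{\mathcal C}(V,Y),\qquad g\mapsto(g\otimes\mathrm{id})(\mathrm{id}_V\otimes\rho).\tag{2}$$
Applying (2) to the identity transformation shows that $\rho_{\mathbf 1}:\mathbf 1\to P$ is a split monomorphism.

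The transformation $X\mapsto\rho_{V\otimes X}$ is $\mathcal C$-linear. So there is a unique $e_V:V\otimes P\to P\otimes V$ with
$$\rho_{V\otimes X}=(e_V\otimes\mathrm{id}_X)(\mathrm{id}_V\otimes\rho_X).\tag{3}$$
By uniqueness, $e$ is natural, unital and multiplicative. It is therefore a half-braiding with respect to all of $\mathcal B$.

For $\mathcal C=\mathrm{Vec}$ this is the familiar central coend $L_{\mathcal B}$. In the fusion case, the construction is a dual form of the correspondence between subcategories and étale algebras in [DMNO].

**Lemma 2.1.** *Let $V\in\mathcal B$ have a half-braiding $b$ with respect to a subcategory whose ind-completion contains $P$. If $b_Pe_V=\mathrm{id}$, then $\rho_V=\rho_{\mathbf 1}\otimes\mathrm{id}_V$.*

*Proof.* By (3) with $X=\mathbf 1$, and naturality of $b$,
$$\rho_V=e_V(\mathrm{id}_V\otimes\rho_{\mathbf 1})=b_P^{-1}(\mathrm{id}_V\otimes\rho_{\mathbf 1})=\rho_{\mathbf 1}\otimes\mathrm{id}_V.\qquad\blacksquare$$

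Now let $\mathcal A$ be a second tensor subcategory. Put $Q=P_{\mathcal B/\mathcal A}$. Let $\lambda_X:X\to Q\otimes X$ be its universal $\mathcal A$-linear transformation, and $f_V:V\otimes Q\to Q\otimes V$ its half-braiding.

**Proposition 2.2.** *Suppose every object of $\mathcal B$ is a quotient of some $a\otimes c$, and also of some $c\otimes a$, with $a\in\mathcal A$ and $c\in\mathcal C$. Then $e_Qf_P=\mathrm{id}_{P\otimes Q}$.*

*If $\mathcal B=\mathcal A\bullet\mathcal C$, then moreover $P=L_{\mathcal A}$, $Q=L_{\mathcal C}$ and $L_{\mathcal B}\cong P\otimes Q$.*

*Proof.* Put
$$\mu_X=(\mathrm{id}_Q\otimes\rho_X)\lambda_X,\qquad\nu_X=(\mathrm{id}_P\otimes\lambda_X)\rho_X.$$
Naturality of $\rho$ with respect to $\lambda_X$, together with (3), gives
$$\nu_X=\rho_{Q\otimes X}\lambda_X=(e_Q\otimes\mathrm{id})\mu_X.$$
Symmetrically, $\mu_X=(f_P\otimes\mathrm{id})\nu_X$. Hence $(e_Qf_P\otimes\mathrm{id})\nu=\nu$. It suffices to show that any $g:P\otimes Q\to Y$ is determined by $(g\otimes\mathrm{id})\nu$.

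By hypothesis, a $\mathcal C$-linear transformation is determined by its restriction to $\mathcal A$, and an $\mathcal A$-linear one by its restriction to $\mathcal C$. By (2) for $Q$, the map $g$ is therefore determined by the maps
$$g_c=(g\otimes\mathrm{id}_c)(\mathrm{id}_P\otimes\lambda_c)\,e_c:\ c\otimes P\to Y\otimes c\qquad(c\in\mathcal C).$$
By (2) for $P$, each $g_c$ is determined by the maps $(g_c\otimes\mathrm{id}_a)(\mathrm{id}_c\otimes\rho_a)$ for $a\in\mathcal A$. Finally, (3) and $\lambda_{c\otimes a}=\lambda_c\otimes\mathrm{id}_a$ give
$$(g_c\otimes\mathrm{id}_a)(\mathrm{id}_c\otimes\rho_a)=(g\otimes\mathrm{id})\nu_{c\otimes a}.$$
This proves the first assertion.

Suppose the factorization is exact. By the universal property of the Deligne product, any natural transformation $\theta_a:V\otimes a\to Y\otimes a$ on $\mathcal A$ extends uniquely to $\mathcal B$ with $\theta_{a\otimes c}=\theta_a\otimes\mathrm{id}_c$. The extension is $\mathcal C$-linear. Thus $(P,\rho|_{\mathcal A})$ has the universal property of $L_{\mathcal A}$. Likewise $Q=L_{\mathcal C}$.

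The two steps $g\mapsto(g_c)_c\mapsto\big((g\otimes\mathrm{id})\nu_{c\otimes a}\big)_{c,a}$ are now bijections onto the families natural in $c$, and in $(c,a)$, respectively. Since $\mathcal C\boxtimes\mathcal A\simeq\mathcal B$, the pair $(P\otimes Q,\nu)$ has the universal property of $L_{\mathcal B}$. ∎

## 3. Proof of Theorem A

Let $\mathcal B=\mathcal A\bullet\mathcal C$. Then $P$ generates $\mathcal A_{\rm ad}$ and $Q$ generates $\mathcal C_{\rm ad}$. The isomorphism $e_Q=f_P^{-1}$ is natural in both variables, and we show that it descends to these subcategories.

Let $b$ be a half-braiding on $M\in\operatorname{Ind}\mathcal B$ with respect to $\mathcal C_{\rm ad}$. Call it *good* if $b_Q=f_M^{-1}$. By Proposition 2.2, $e$ is a good half-braiding on $P$.

**Step 1. A good half-braiding on $M$ induces good half-braidings on every subobject $N\subset M$ and on $M/N$.**

Say that $V\in\mathcal C_{\rm ad}$ *preserves* $N$ if the map $V\otimes N\to(M/N)\otimes V$ induced by $b_V$ is zero. Such objects are closed under direct sums, tensor products and subquotients. By (1), $V^*$ preserves $N$ if and only if $b_V^{-1}$ maps $N\otimes V$ into $V\otimes N$.

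By naturality of $f$, the map $b_Q=f_M^{-1}$ carries $Q\otimes N$ isomorphically onto $N\otimes Q$. Let $S$ be the class of objects of $\mathcal C$ that embed in $Q$. For $V\in S$, it follows that both $V$ and $V^*$ preserve $N$.

The double dual is a tensor autoequivalence of $\mathcal C$, so it preserves $Q=L_{\mathcal C}$ up to isomorphism. Hence $S\cup S^*$ is closed under left and right duals. It therefore generates $\mathcal C_{\rm ad}$ under sums, tensor products and subquotients.

So every object of $\mathcal C_{\rm ad}$ preserves $N$, and $b$ descends to $N$ and $M/N$. The induced half-braidings are good by naturality of $f$.

**Step 2. Every morphism $M\to M'$ commutes with any good half-braidings on $M$ and $M'$.**

Apply Step 1 to the graph of the morphism inside $M\oplus M'$. In particular, a good half-braiding is unique when it exists.

**Step 3. Every object of $\mathcal A_{\rm ad}$ has a good half-braiding.**

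Pairs $(M,b)$, with $M\in\mathcal B$ and $b$ a half-braiding with respect to $\mathcal C_{\rm ad}$, form a rigid monoidal category. On this category, $(M,b)\mapsto b_Q^{-1}$ and $(M,b)\mapsto f_M$ are both natural and multiplicative. The objects where they agree are thus closed under sums and tensor products. They are closed under duals by the same formula as (1).

With Step 1, this shows that the objects of $\mathcal B$ admitting a good half-braiding form a tensor subcategory. It contains the finite length subobjects of $P$, so it contains $\mathcal A_{\rm ad}$.

**Step 4. Conclusion.**

For $a\in\mathcal A_{\rm ad}$ and $c\in\mathcal C_{\rm ad}$, let $\sigma_{c,a}:c\otimes a\to a\otimes c$ be the good half-braiding of $a$. It is natural and multiplicative in both variables, and
$$\sigma_{c,P}=e_c,\qquad\sigma_{Q,a}=f_a^{-1}.\tag{4}$$
The maps $\mathrm{id}_a\otimes\sigma_{c,a'}\otimes\mathrm{id}_{c'}$ therefore make $\otimes:\mathcal A_{\rm ad}\boxtimes\mathcal C_{\rm ad}\to\mathcal B$ a tensor functor.

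This functor is a restriction of the equivalence $\mathcal A\boxtimes\mathcal C\simeq\mathcal B$, so it is an equivalence onto a tensor subcategory. That subcategory is generated by $P$ and $Q$. Since $\mathbf 1$ is a summand of both, it is also generated by $P\otimes Q\cong L_{\mathcal B}$. So it equals $\mathcal B_{\rm ad}$. ∎

### Hopf algebras

Here Hopf algebras and Hopf subalgebras have bijective antipodes, and may be infinite dimensional. For a Hopf algebra $E$, let $E^{\rm ad}$ be the smallest Hopf subalgebra containing $x_{(1)}S(x_{(3)})\varphi(x_{(2)})$ for all $x\in E$ and $\varphi\in E^*$.

**Corollary 3.1.** *Let $E_1,E_2\subset E$ be Hopf subalgebras such that multiplication $E_1\otimes E_2\to E$ is bijective. Then there is a skew pairing $r:E_2^{\rm ad}\otimes E_1^{\rm ad}\to\Bbbk$ with*
$$yx=r(y_{(1)},x_{(1)})\;x_{(2)}y_{(2)}\;r^{-1}(y_{(3)},x_{(3)})\qquad(x\in E_1^{\rm ad},\ y\in E_2^{\rm ad}).$$
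*In particular, if $E_i^{\rm ad}=E_i$ for $i=1,2$, then every bicrossed product of $E_1$ and $E_2$ is a generalized quantum double in the sense of* [Ma, Example 7.2.6].

*Proof.* Multiplication is a coalgebra isomorphism, so the categories of finite dimensional left comodules form an exact factorization. The coend of $E_i$-comodules is $E_i$ with the coaction $x\mapsto x_{(1)}S(x_{(3)})\otimes x_{(2)}$. Hence the adjoint subcategory consists of the $E_i^{\rm ad}$-comodules.

Since $\sigma$ is a natural isomorphism, it has the form
$$\sigma(u\otimes v)=r(u_{(-1)},v_{(-1)})\,v_{(0)}\otimes u_{(0)}$$
for a convolution invertible bilinear form $r$. Multiplicativity of $\sigma$ gives the skew pairing axioms
$$r(yy',x)=r(y',x_{(1)})\,r(y,x_{(2)}),\qquad r(y,xx')=r(y_{(1)},x)\,r(y_{(2)},x').$$
Colinearity of $\sigma$ gives $r(y_{(1)},x_{(1)})\,x_{(2)}y_{(2)}=y_{(1)}x_{(1)}\,r(y_{(2)},x_{(2)})$, which is the stated relation. ∎

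The hypothesis $E^{\rm ad}=E$ is often easy to check. Suppose $g$ is grouplike, $\Delta x=x\otimes1+g\otimes x$, and $1,g,x$ are linearly independent. The coaction above sends $x$ to $x\otimes1+g\otimes x-x\otimes g$, so $g,x\in E^{\rm ad}$. Thus $E^{\rm ad}=E$ for any Hopf algebra generated by such pairs. Examples are the Taft algebras, the algebras $U_q(\mathfrak g)$ with Cartan part generated by the $K_i^{\pm1}$, and their Borel subalgebras.

## 4. Splitting the graded components

From now on $\operatorname{char}\Bbbk=0$ and all tensor categories are finite. We use three known facts.

**(F1)** In a Drinfeld center $\mathcal Z(\mathcal D)$, every tensor subcategory equals its double centralizer [Sh, §4].

**(F2)** An invertible $\mathcal D$-bimodule category $\mathcal M$ determines a braided autoequivalence $\Phi_{\mathcal M}$ of $\mathcal Z(\mathcal D)$. It is characterized by isomorphisms $\Phi_{\mathcal M}(V)\otimes-\cong-\otimes V$ of bimodule endofunctors of $\mathcal M$. This gives a bijection $\mathrm{BrPic}(\mathcal D)\to\mathrm{Aut}^{\rm br}(\mathcal Z(\mathcal D))$ ([ENO1, Theorem 1.1], [DN1, §4]).

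**(F3)** Categories of right exact bimodule functors, and relative tensor products, commute with Deligne products. This follows by describing them as categories of bimodules over algebras [EGNO, Chapter 7]. In particular, $\mathcal Z(\mathcal D\boxtimes\mathcal E)=\mathcal Z(\mathcal D)\boxtimes\mathcal Z(\mathcal E)$.

We need the following consequence of (F3). Let $\mathcal M,\mathcal M'$ be invertible $\mathcal D$-bimodule categories, and $\mathcal N,\mathcal N'$ invertible $\mathcal E$-bimodule categories. A bimodule equivalence $\mathcal M\boxtimes\mathcal N\to\mathcal M'\boxtimes\mathcal N'$ is a simple object of the functor category. It is therefore a product $F\boxtimes F'$ of bimodule equivalences. An isomorphism between two such products has the form $\alpha\boxtimes\beta$, and $(\alpha,\beta)$ is unique up to $(z\alpha,z^{-1}\beta)$ with $z\in\Bbbk^\times$.

**Lemma 4.1.** *Let $\rho$ be the universal transformation of $L_{\mathcal D}$. If $\rho_V=\rho_{\mathbf 1}\otimes\mathrm{id}_V$, then $V$ is a direct sum of copies of $\mathbf 1$.*

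*Proof.* As an abelian category, $\mathcal D$ is the category of comodules over a finite dimensional coalgebra $\Gamma$. The coend $\int^X X\boxtimes X$ in $\mathcal D\boxtimes\mathcal D^{\rm op}$ is the bicomodule $\Gamma$. The image of its structure map at $X$ is the coefficient coalgebra $\Gamma_X$.

The functor $T:X\boxtimes Y\mapsto X\otimes{}^*Y$ is exact and faithful, and $T(\Gamma)=L_{\mathcal D}$. The hypothesis says that $V\otimes{}^*V\to L_{\mathcal D}$ factors through $\rho_{\mathbf 1}$. Hence $T(\Gamma_V)\subset T(\Gamma_{\mathbf 1})$, and so $\Gamma_V\subset\Gamma_{\mathbf 1}$. ∎

**Lemma 4.2.** *The category $\mathcal D$ has a faithful grading with trivial component $\mathcal D_{\rm ad}$, and any such grading is universal.*

*Proof.* Let $\mathcal T\subset\mathcal Z(\mathcal D)$ be the centralizer of $L_{\mathcal D}$. By Lemmas 2.1 and 4.1, the forgetful functor maps $\mathcal T$ to $\mathrm{Vec}\subset\mathcal D$. It is braided on $\mathcal T$, since any half-braiding evaluated at a multiple of $\mathbf 1$ is the flip. Hence $\mathcal T\simeq\operatorname{Rep}U$ for a finite group scheme $U$. In characteristic zero, $U$ is a finite group.

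For $X\in\mathcal D$, the half-braidings $X\otimes V\to V\otimes X$ with $V\in\operatorname{Rep}U$ define an element $\sum_g g\otimes p_g$ of $\Bbbk U\otimes\mathrm{End}(X)$. Compatibility with tensor products in $V$ says that the $p_g$ are orthogonal idempotents with sum $1$. Naturality and multiplicativity in $X$ say that they define a grading $\mathcal D=\bigoplus_g\mathcal D_g$. Restricting to its support, we may regard it as faithful.

A central object centralizes $\mathcal T$ exactly when its underlying object lies in $\mathcal D_1$. By (F1), these central objects form the subcategory generated by $L_{\mathcal D}$. Every object of $\mathcal D_1$ is a subquotient of a central object $W$, because the forgetful functor is surjective [EGNO, §7.13]. It is then a subquotient of the degree $1$ part of $W$, which is again central. Thus $\mathcal D_1=\mathcal D_{\rm ad}$.

In any grading, $\mathcal D_{\rm ad}$ lies in degree $1$. If the trivial component equals $\mathcal D_{\rm ad}$, then simple objects $X,Y$ of equal degree satisfy $X^*\otimes Y\in\mathcal D_{\rm ad}$. They therefore have equal degree in every grading, which proves universality. ∎

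Now let $\mathcal B=\mathcal A\bullet\mathcal C$, and give $\mathcal B$ its universal grading by $G=U(\mathcal B)$. Write $\mathcal A_1=\mathcal A_{\rm ad}$ and $\mathcal C_1=\mathcal C_{\rm ad}$. Theorem A identifies $\mathcal B_1$ with $\mathcal A_1\boxtimes\mathcal C_1$.

Since $\mathcal A\cap\mathcal B_1=\mathcal A_1$, the induced grading of $\mathcal A$ is universal. So $H=U(\mathcal A)$ is a subgroup of $G$, and likewise $K=U(\mathcal C)$. Every simple object of $\mathcal B$ is $a\otimes c$ with $a,c$ simple. It lies in $\mathcal B_1$ only if $a\in\mathcal A_1$ and $c\in\mathcal C_1$. Hence $G=HK$ and $H\cap K=1$, and $\otimes:\mathcal A_h\boxtimes\mathcal C_k\to\mathcal B_{hk}$ is an equivalence.

**Proposition 4.3.** *For each $g\in G$ there is an equivalence of $\mathcal B_1$-bimodule categories $\mathcal B_g\simeq\tilde{\mathcal A}_g\boxtimes\tilde{\mathcal C}_g$, where $\tilde{\mathcal A}_g$ and $\tilde{\mathcal C}_g$ are invertible bimodule categories over $\mathcal A_1$ and $\mathcal C_1$.*

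*Proof.* By (4), the object $(P,e)$ of $\mathcal Z(\mathcal B_1)=\mathcal Z(\mathcal A_1)\boxtimes\mathcal Z(\mathcal C_1)$ lies in the first factor. We claim that it generates this factor.

Let $(V,b)\in\mathcal Z(\mathcal A_1)$ centralize $P$. Since $P=L_{\mathcal A}$, Lemmas 2.1 and 4.1 show that $V$ is a multiple of $\mathbf 1$. Then $e_V$ is the flip, and so is $b_P=e_V^{-1}$. As $P$ generates $\mathcal A_1$, the half-braiding $b$ is trivial. The claim now follows from (F1). Symmetrically, $(Q,f)$ generates $\mathcal Z(\mathcal C_1)$.

The half-braiding $e$ is defined on all of $\mathcal B$. On $\mathcal B_g$ it gives an isomorphism of bimodule functors $-\otimes P\cong P\otimes-$. So $\Phi_{\mathcal B_g}(P)\cong P$, and likewise $\Phi_{\mathcal B_g}(Q)\cong Q$.

Thus $\Phi_{\mathcal B_g}$ preserves both factors. Being braided, it is isomorphic to the product of its two restrictions. By (F2), these restrictions come from invertible bimodule categories $\tilde{\mathcal A}_g$ and $\tilde{\mathcal C}_g$. By (F2) for $\mathcal B_1$, their product is equivalent to $\mathcal B_g$. ∎

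## 5. Proof of Theorem B

For a 3-cochain $\xi$ on $G$, let $\mathcal D^\xi$ denote $\mathcal D$ with its associator multiplied by $\xi$. We orient the pentagon so that this changes $w$ to $w\,d\xi$. Note that $\tilde{\mathcal A}^{\xi}\boxtimes_G\tilde{\mathcal C}^{1/\xi}=\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$.

Two anomalous matched pairs are *equivalent* if the following conditions hold.

* Their groups are identified by an isomorphism that is the identity on $H$ and $K$.
* For some $\xi\in C^3(G;H,K)$ there are graded monoidal equivalences $\tilde{\mathcal A}^\xi\to\tilde{\mathcal A}'$ and $\tilde{\mathcal C}^{1/\xi}\to\tilde{\mathcal C}'$.
* Up to monoidal isomorphism, these are the identity on $\mathcal A$ and $\mathcal C$, and carry $s,t$ to $s',t'$.

In that case $w'=w\,d\xi$.

### The construction

The category $\mathcal B=\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$ is a $(G,1)$-category, hence a finite tensor category. Embed $\mathcal A$ by $a\mapsto a\boxtimes t_h$ for $a\in\mathcal A_h$, and $\mathcal C$ by $c\mapsto s_k\boxtimes c$ for $c\in\mathcal C_k$. The product functor is
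$$\mathcal A_h\boxtimes\mathcal C_k\to\mathcal B_{hk},\qquad a\boxtimes c\mapsto(a\otimes s_k)\boxtimes(t_h\otimes c).$$
It is an equivalence because $s_k$ and $t_h$ are invertible. So $\mathcal B=\mathcal A\bullet\mathcal C$. The $G$-grading is universal by Theorem A and Lemma 4.2. Equivalent pairs give equivalent factorizations.

### Surjectivity

Start with $\mathcal B=\mathcal A\bullet\mathcal C$ and split each $\mathcal B_g$ as in Proposition 4.3. Take $\tilde{\mathcal A}_1=\mathcal A_1$ and $\tilde{\mathcal C}_1=\mathcal C_1$.

By (F3), each equivalence $\mathcal B_g\boxtimes_{\mathcal B_1}\mathcal B_{g'}\to\mathcal B_{gg'}$ is a product of two bimodule equivalences, and each associator is a product $\alpha\boxtimes\beta$. Make the canonical choices whenever a degree is $1$.

The pentagon defect of $\alpha$ is an automorphism of a bimodule equivalence, hence a scalar $w(g_1,\dots,g_4)$. These scalars form a 4-cocycle [ENO1, §8]. Since the pentagon holds in $\mathcal B$, the defect of $\beta$ is $w^{-1}$. So $\mathcal B=\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$ for a $(G,w)$-category $\tilde{\mathcal A}$ and a $(G,w^{-1})$-category $\tilde{\mathcal C}$.

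It remains to locate the factors. Fix $h\in H$ and a simple object $a_0\in\mathcal A_h$. Write $a_0=m\boxtimes t_h$ with $m$ and $t_h$ simple, taking $t_1=\mathbf 1$. Every $a\in\mathcal A_h$ is a quotient of $(a\otimes a_0^*)\otimes a_0$, and $a\otimes a_0^*\in\mathcal A_1$. Hence $\mathcal A_h\subset\tilde{\mathcal A}_h\boxtimes t_h$.

The equivalence $\mathcal A_h\boxtimes\mathcal C_1\to\mathcal B_h$ is the Deligne product of the resulting inclusion $\mathcal A_h\to\tilde{\mathcal A}_h$ and the functor $t_h\otimes-:\mathcal C_1\to\tilde{\mathcal C}_h$. So both are equivalences. Tensoring the second over $\mathcal C_1$ with $\tilde{\mathcal C}_g$ shows that $t_h\otimes-:\tilde{\mathcal C}_g\to\tilde{\mathcal C}_{hg}$ is an equivalence for all $g$. Thus $t_h\otimes t_{h'}$ is simple. Since $\mathcal A$ is closed under tensor products, $t_h\otimes t_{h'}\cong t_{hh'}$.

Choose such isomorphisms, canonical when $h$ or $h'$ is $1$. The associator on the objects $t_h$ is then a 3-cochain $\omega_H$ on $H$. Symmetrically we obtain objects $s_k\in\tilde{\mathcal A}_k$ with $\mathcal C_k=s_k\boxtimes\tilde{\mathcal C}_k$, and a 3-cochain $\omega_K$ on $K$.

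Since $H\cap K=1$, there is a 3-cochain $\xi$ on $G$ with $\xi|_H=\omega_H$ and $\xi|_K=\omega_K^{-1}$. Replace $(\tilde{\mathcal A},\tilde{\mathcal C})$ by $(\tilde{\mathcal A}^\xi,\tilde{\mathcal C}^{1/\xi})$. The associators on the $t_h$ and on the $s_k$ are now trivial. Their pentagons give $w|_H=w|_K=1$, and $s,t$ are tensor functors. The functors $m\mapsto m\boxtimes t_h$ and $n\mapsto s_k\boxtimes n$ are tensor equivalences $\tilde{\mathcal A}_H\to\mathcal A$ and $\tilde{\mathcal C}_K\to\mathcal C$. This is the required anomalous matched pair.

### Injectivity

We first show that in $\mathcal B=\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$, the evident commutation $\sigma'$ of the two factors of $\mathcal B_1=\mathcal A_1\boxtimes\mathcal C_1$ equals the canonical $\sigma$ of §3.

Fix $c\in\mathcal C_1$ and $h\in H$. Choose $c'\in\mathcal C_1$ and an isomorphism $c\otimes t_h\cong t_h\otimes c'$. In $\mathcal B$ this gives isomorphisms $u_a:c\otimes a\to a\otimes c'$, natural in $a\in\mathcal A_h$. They satisfy
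$$u_{x\otimes a}=(\mathrm{id}_x\otimes u_a)(\sigma'_{c,x}\otimes\mathrm{id}_a)\qquad(x\in\mathcal A_1).$$
Using naturality and $\mathcal C$-linearity of $\rho$, and then naturality of $u$, we get
$$\begin{aligned}(\mathrm{id}_P\otimes u_a)\rho_{c\otimes a}&=(\rho_a\otimes\mathrm{id}_{c'})u_a=u_{P\otimes a}(\mathrm{id}_c\otimes\rho_a)\\&=(\mathrm{id}_P\otimes u_a)(\sigma'_{c,P}\otimes\mathrm{id}_a)(\mathrm{id}_c\otimes\rho_a).\end{aligned}$$
This holds for every $h$. So (3) and (4) give $\sigma'_{c,P}=e_c=\sigma_{c,P}$. Since $P$ generates $\mathcal A_1$, we conclude that $\sigma'=\sigma$.

Now let $\Psi:\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}\to\tilde{\mathcal A}'\boxtimes_{G'}\tilde{\mathcal C}'$ be an equivalence of exact factorizations. It identifies the universal grading groups $G$ and $G'$, compatibly with $H$ and $K$. It also preserves $\sigma$, which depends only on the factorization. Hence its restriction to $\mathcal A_1\boxtimes\mathcal C_1$ is monoidally isomorphic to the identity, and each component $\Psi_g$ is a bimodule equivalence.

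By (F3), we can write $\Psi_g=F_g\boxtimes F'_g$, and the tensor structure of $\Psi$ as $J_{g,g'}\boxtimes J'_{g,g'}$. Since $\Psi$ preserves the factors, there are isomorphisms $F'(t_h)\cong t'_h$ and $F(s_k)\cong s'_k$. We make the canonical choices in degree $1$.

These isomorphisms respect tensor structures up to scalars, which form 2-cochains on $H$ and on $K$. We remove the scalars by rescaling $(J,J')$ by mutually inverse factors on $H\times H$ and on $K\times K$. The two rescalings do not conflict, because $H\cap K=1$.

The monoidal functor axiom for $(F,J)$ holds up to a scalar in each triple of degrees. So $F:\tilde{\mathcal A}^\xi\to\tilde{\mathcal A}'$ is monoidal for a unique 3-cochain $\xi$. Since $\Psi$ is monoidal, so is $F':\tilde{\mathcal C}^{1/\xi}\to\tilde{\mathcal C}'$. Evaluating the axioms on the $s_k$ and the $t_h$ gives $\xi|_K=\xi|_H=1$.

Finally, $\Psi(a\boxtimes t_h)\cong F(a)\boxtimes t'_h$, monoidally in $a\in\mathcal A$. Since $\Psi$ intertwines the embeddings, $F|_{\mathcal A}\cong\mathrm{id}$. Likewise $F'|_{\mathcal C}\cong\mathrm{id}$. The two pairs are therefore equivalent. ∎

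## 6. Proof of Theorem C

For $h\in H$ and $k\in K$, write $kh=(k\blacktriangleright h)(k\blacktriangleleft h)$ with $k\blacktriangleright h\in H$ and $k\blacktriangleleft h\in K$.

We recall the definition from [MPP1, §4]. A matched pair of fusion categories starts from faithful gradings of $\mathcal A$ and $\mathcal C$ by a matched pair of groups $H,K$. It then has two independent halves, which we call crossed actions.

The first half is a linear categorical action $\triangleright$ of $K$ on $\mathcal A$ with $k\triangleright\mathcal A_h=\mathcal A_{k\blacktriangleright h}$, together with isomorphisms
$$k\triangleright(a\otimes a')\cong(k\triangleright a)\otimes\big((k\blacktriangleleft|a|)\triangleright a'\big),\qquad k\triangleright\mathbf 1\cong\mathbf 1.\tag{5}$$
These must be compatible with the associativity, unit and action constraints. The second half is a mirror-image action $\triangleleft$ of $H$ on $\mathcal C$.

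The bicrossed product is $\mathcal A\boxtimes\mathcal C$ with tensor product
$$(a\bowtie c)\otimes(a'\bowtie c')=\big(a\otimes(|c|\triangleright a')\big)\bowtie\big((c\triangleleft|a'|)\otimes c'\big).$$
Its associator is $\alpha^L\bowtie\alpha^R$. Here $\alpha^L$ is built from the first half and depends on objects of $\mathcal C$ only through their degrees. The symmetric statement holds for $\alpha^R$.

Pair the first half with the action $\blacktriangleleft$ on $\mathrm{Vec}_K$, using identity structure maps. This gives a $G$-graded fusion category $\mathcal A\bowtie\mathrm{Vec}_K$. Similarly we get $\mathrm{Vec}_H\bowtie\mathcal C$. The form of the associator gives an equivalence of exact factorizations
$$\mathcal A\bowtie\mathcal C\simeq(\mathcal A\bowtie\mathrm{Vec}_K)\boxtimes_G(\mathrm{Vec}_H\bowtie\mathcal C),\qquad a\bowtie c\mapsto(a\bowtie|c|)\boxtimes(|a|\bowtie c).\tag{6}$$

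### Part 1

Let $\mathcal B=\mathcal A\bowtie\mathcal C$, defined using gradings by groups $H'$ and $K'$. We may assume these are the universal gradings, for the following reason.

The category $\mathcal B$ is graded by $H'\bowtie K'$. The resulting homomorphism $U(\mathcal B)\to H'\bowtie K'$ restricts to the canonical maps $U(\mathcal A)\to H'$ and $U(\mathcal C)\to K'$, so it intertwines $\blacktriangleright$ and $\blacktriangleleft$. Pull the crossed actions back along these maps. Comparing universal degrees in $c\otimes a\cong(|c|\triangleright a)\otimes(c\triangleleft|a|)$ shows that the pulled-back actions permute the universal components as required. The bicrossed product is unchanged.

Now (6) presents $\mathcal B$ by an anomalous matched pair with $w=1$. So $\operatorname{ob}(\mathcal B)$ is trivial.

Conversely, suppose $\operatorname{ob}(\mathcal B)$ is trivial. Passing to an equivalent pair, we may assume $w=1$. Then $\tilde{\mathcal A}$ and $\tilde{\mathcal C}$ are fusion categories. For $a\in\mathcal A_h$ and $c\in\mathcal C_k$, define
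$$k\triangleright a=s_k\otimes a\otimes s_{(k\blacktriangleleft h)^{-1}}\in\mathcal A_{k\blacktriangleright h},\qquad c\triangleleft h=t_{(k\blacktriangleright h)^{-1}}\otimes c\otimes t_h\in\mathcal C_{k\blacktriangleleft h}.$$
In $G$ we have
$$kk'\blacktriangleleft h=\big(k\blacktriangleleft(k'\blacktriangleright h)\big)(k'\blacktriangleleft h),\qquad k\blacktriangleleft hh'=(k\blacktriangleleft h)\blacktriangleleft h'.$$
Hence merging and splitting adjacent factors $s_k$, by the tensor structure of $s$, gives the action constraints for $\triangleright$ and the isomorphisms (5).

Since $s$ is monoidal, any two isomorphisms obtained in this way between the same two words agree. So all the axioms of a crossed action hold. For the same reason, $a\bowtie k\mapsto a\otimes s_k$ is a tensor equivalence $\mathcal A\bowtie\mathrm{Vec}_K\to\tilde{\mathcal A}$, compatible with $\mathcal A$ and $s$. Symmetrically, $\mathrm{Vec}_H\bowtie\mathcal C\simeq\tilde{\mathcal C}$. By (6), $\mathcal B\simeq\mathcal A\bowtie\mathcal C$. ∎

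### Part 2

We need a relative form of the familiar fact that cohomology classes of finite groups can be killed by inflation.

**Lemma 6.1.** *Let $K\subset E$ be finite groups and $n\ge2$. Let $x\in Z^n(E,\Bbbk^\times)$ satisfy $x|_K=1$. Then there are a finite group $E'\supset K$, a surjection $q:E'\to E$ that is the identity on $K$, and a cochain $y$ on $E'$ with $dy=q^*x$ and $y|_K=1$.*

*Proof.* The quotient of $\Bbbk^\times$ by its roots of unity is uniquely divisible. So the relative class of $x$ comes from $H^n(E,K;\mu_m)$ for some $m$.

Choose a surjection $\Pi=K*F\to E$ that is the identity on $K$, with $F$ free of finite rank. The restriction $H^i(\Pi,\mu_m)\to H^i(K,\mu_m)$ is surjective for all $i$ and bijective for $i\ge2$.

The group $\Pi$ is finitely generated and virtually free, hence good in the sense of Serre [Se, I.2.6]. This means that $H^i(\Pi,\mu_m)=\varinjlim H^i(E',\mu_m)$, where $E'$ runs over the finite quotients of $\Pi$. We may restrict to the quotients lying over $E$, and $K$ embeds in each of them. The long exact sequences of the pairs $(E',K)$ now give $\varinjlim H^n(E',K;\mu_m)=0$. So the relative class of $x$ dies on some $E'$. ∎

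Fix $w\in Z^4(G;H,K)$. We construct $(\tilde{\mathcal A},s)$.

By Lemma 6.1, there is a surjection $p:\Gamma\to G$ from a finite group $\Gamma\supset K$, and a 3-cochain $\omega$ with $d\omega=p^*w$ and $\omega|_K=1$. Let $N=\ker p$. On $NK=p^{-1}(K)$, the cochain $\omega$ is a cocycle.

Apply the lemma again to get a surjection $q:\Lambda\to NK$, with $K\subset\Lambda$, such that $q^*\omega$ is a coboundary. Then $\Lambda=M\rtimes K$, where $M=q^{-1}(N)$. Replacing $\Lambda$ by $\Lambda\times\mathbb Z/2$, we may assume $M\ne1$.

Choose an embedding $j$ of $\Lambda$ as a proper subgroup of a nonabelian simple group $W$, for instance a large alternating group. Regard $\Lambda$ as a subgroup of $\Gamma\times W$ through $(q,j)$. The subgroup $M\subset N\times W$ has two properties.

* *It contains no nontrivial normal subgroup of $N\times W$.* Such a subgroup would project injectively onto a proper normal subgroup of $W$.
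* *Its normal closure is $N\times W$.* The closure contains the nontrivial group $[M,1\times W]\subset1\times W$, hence all of $1\times W$. Also $M$ projects onto $N$.

Let $\mathcal D$ be the category of $(\Gamma\times W)$-graded vector spaces with associator $\omega$. Graded by $G$ through $p$, it is a $(G,w)$-category, with $\mathcal D_1=\mathrm{Vec}^\omega_{N\times W}$. The subcategory supported on $\Lambda$ is tensor equivalent to $\mathrm{Vec}_\Lambda$. Let $R=\Bbbk[M]$ be the group algebra in this subcategory. It is a separable algebra in $\mathcal D_1$.

Let $\tilde{\mathcal A}$ be the category of $R$-bimodules in $\mathcal D$, with product $\otimes_R$. This is the transport of the bimodule categories $\mathcal D_g$, their products and their associators along a Morita equivalence of $\mathcal D_1$. So it is again a $(G,w)$-category. The bimodules $s_k=\Bbbk[Mk]$, with the multiplication of $\Bbbk[\Lambda]$, define a graded tensor functor $s:\mathrm{Vec}_K\to\tilde{\mathcal A}_K$.

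Since $w|_H=1$, the category $\mathcal A:=\tilde{\mathcal A}_H$ is a fusion category. We must check that its $H$-grading is universal. It suffices to show $U(\tilde{\mathcal A}_1)=1$, since then $\tilde{\mathcal A}_1=(\tilde{\mathcal A}_1)_{\rm ad}\subset\mathcal A_{\rm ad}$.

A nontrivial irreducible representation of $U(\tilde{\mathcal A}_1)$ would give a nontrivial simple object of $\mathcal Z(\tilde{\mathcal A}_1)$ whose underlying object is a multiple of the unit $R$. By [Sch], the functor $V\mapsto V\otimes R$ is an equivalence $\mathcal Z(\mathcal D_1)\to\mathcal Z(\tilde{\mathcal A}_1)$. So suppose that $V\in\mathcal Z(\mathcal D_1)$ and that the bimodule $V\otimes R$ is a multiple of $R$.

The support of $V$ is a conjugation-invariant subset of $N\times W$ contained in $M$. By the first property it is trivial, so $V\in\operatorname{Rep}(N\times W)$. Bimodules supported on $M$ form the category $\operatorname{Rep}M$, and $V\otimes R$ corresponds to $V|_M$. So $M$ acts trivially on $V$. By the second property, $V$ is a trivial representation. Hence $U(\tilde{\mathcal A}_1)=1$.

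The same construction, with $w^{-1}$ in place of $w$ and with $H$ and $K$ exchanged, gives $(\tilde{\mathcal C},t)$. Then $\mathcal B=\tilde{\mathcal A}\boxtimes_G\tilde{\mathcal C}$ has $\operatorname{ob}(\mathcal B)=[w]$. It is a category of bimodules in the fiber product of the two pointed categories, which is a pointed fusion category. So $\mathcal B$ is group-theoretical. ∎

**Example 6.2.** Take $H=K=\mathbb Z/2$ and $G=H\times K$. The Kac sequence gives $H^4(G;H,K)\cong H^4(G,\Bbbk^\times)\cong(\mathbb Z/2)^2$. So there are exact factorizations with $U(\mathcal A)=U(\mathcal C)=\mathbb Z/2$ that are not bicrossed products. Twisting $\mathcal B$ by a 3-cocycle on $G$ does not change the image of $\operatorname{ob}(\mathcal B)$ in $H^4(G,\Bbbk^\times)$. Hence these examples are not even 3-cocycle twists of bicrossed products.

**Example 6.3.** There are also pointed counterexamples. Let $G=S_6$, let $H=S_5$, and let $K$ be generated by a 6-cycle. By Swan's theorem on abelian Sylow subgroups, the 3-part of $H^3(G,\Bbbk^\times)\cong H^4(G,\mathbb Z)$ is the group of normalizer invariants in $H^4((\mathbb Z/3)^2,\mathbb Z)=\langle u^2,uv,v^2\rangle$. It is generated by $\omega=u^2+v^2$, which restricts nontrivially to every subgroup of order 3.

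Suppose $\mathrm{Vec}_G^\omega=\mathrm{Vec}_H^{\omega}\bullet\mathrm{Vec}_K^{\omega}$ were a bicrossed product. Then we could take $w=1$, and $\tilde{\mathcal A}$ would be $\mathrm{Vec}_G^{\omega'}$ for a class $\omega'$ that is trivial on $K$ and equals $\omega$ on $H$. The first condition forces the 3-part of $\omega'$ to vanish, which contradicts the second.

## 7. Proof of Theorem D

Write WGT for weakly group-theoretical. By [ENO2, Proposition 4.1], WGT fusion categories are closed under graded extensions, equivariantizations, Morita equivalence, Deligne products, centers, subcategories, and images under tensor functors between fusion categories.

We write $\mathcal X'$ for the centralizer of $\mathcal X$. For a Tannakian subcategory $\operatorname{Rep}\Gamma\subset\mathcal X$, we write $\mathcal X_\Gamma$ for the de-equivariantization, so that $\mathcal X\simeq(\mathcal X_\Gamma)^\Gamma$. See [DGNO] for these notions.

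**Lemma 7.1.** *Let $F:\mathcal X\to\mathcal Y$ be a braided tensor functor between braided fusion categories. If $\mathcal Y$ is WGT, then so is $\mathcal X$.*

*Proof.* The argument follows [DMNO, §3]. We may assume $F$ is surjective. Let $I$ be its right adjoint. Then $E=I(\mathbf 1)$ is a connected étale algebra, and $\mathcal Y$ is equivalent to the category $\mathcal X_E$ of $E$-modules.

Let $\epsilon:F(E)\to\mathbf 1$ be the counit. Since $IF(X)\cong E\otimes X$, the map $g\mapsto(\epsilon\otimes\mathrm{id})F(g)$ is injective on $\mathrm{End}(E\otimes X)$. By naturality of the braiding of $\mathcal Y$, it takes the same value on the double braiding as on the identity. So $E$ lies in the symmetric center of $\mathcal X$.

Let $\operatorname{Rep}\Gamma$ be the maximal Tannakian subcategory of the symmetric center. By Deligne's theorem, and because étale superalgebras are purely even, $E=\mathrm{Fun}(\Gamma/\Gamma_0)$ for some subgroup $\Gamma_0$. Thus $E$ is a subalgebra of $\mathrm{Fun}(\Gamma)$, and there is a surjective tensor functor $\mathcal X_E\to\mathcal X_\Gamma$. So $\mathcal X_\Gamma$ is WGT, and hence so is $\mathcal X$. ∎

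Now let $\mathcal A,\mathcal C\subset\mathcal B$ be as in Theorem D. Put $\mathcal Z=\mathcal Z(\mathcal B)$, $P=P_{\mathcal B/\mathcal C}$ and $Q=P_{\mathcal B/\mathcal A}$. Let $\mathcal X\subset\mathcal Z$ be the fusion subcategory generated by $P$. Taking duals shows that both hypotheses of Proposition 2.2 hold. So $\mathcal X$ centralizes $Q$.

**Step 1. The categories $\mathcal X$ and $\mathcal X'$ are WGT.**

Let $\theta_X$ be the projection of $X\in\mathcal B$ onto its largest summand in $\mathcal C$. This is a $\mathcal C$-linear transformation, so it factors through $\rho$ by (2). If $V\in\mathcal Z$ centralizes $P$, then Lemma 2.1 gives $\theta_V=\theta_{\mathbf 1}\otimes\mathrm{id}_V=\mathrm{id}_V$. So the underlying object of $V$ lies in $\mathcal C$.

Restricting half-braidings thus gives a braided tensor functor $\mathcal X'\to\mathcal Z(\mathcal C)$. Since $\mathcal X$ centralizes $Q$, we likewise get one from $\mathcal X$ to $\mathcal Z(\mathcal A)$. Now apply Lemma 7.1.

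**Step 2. Some Tannakian subcategory of $\mathcal Z$ has a WGT centralizer.**

The image $\mathcal Y$ of the tensor functor $\mathcal X\boxtimes\mathcal X'\to\mathcal Z$ is WGT. Its centralizer $\mathcal X'\cap\mathcal X$ is symmetric. By Deligne's theorem, this centralizer contains a Tannakian subcategory $\mathcal T=\operatorname{Rep}\Gamma$ of index at most 2, where the index is the ratio of Frobenius–Perron dimensions. Since $\mathcal Z$ is nondegenerate, $\mathcal Y\subset\mathcal T'$ has the same index. If the index is 1, we are done.

Suppose the index is 2. Write $d=\mathrm{FPdim}$. Let $R_0$ and $R_1$ be the sums $\sum d(y)\,y$ over the simple objects of $\mathcal T'$ inside and outside $\mathcal Y$, so that $d(R_0)=d(R_1)$. For a simple object $x\in\mathcal T'$ outside $\mathcal Y$ we have
$$xR_0+xR_1=d(x)R_0+d(x)R_1.$$
The term $xR_0$ is supported outside $\mathcal Y$ and has the same dimension as $d(x)R_1$. Hence $xR_1$ is supported in $\mathcal Y$. So $\mathcal T'$ is a $\mathbb Z/2$-graded extension of $\mathcal Y$, and is WGT.

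**Step 3. Conclusion.**

The fusion category $\mathcal Z_\Gamma$ is $\Gamma$-graded with trivial component $(\mathcal T')_\Gamma$ [DGNO, §4.4]. This component is an image of $\mathcal T'$. So $\mathcal Z_\Gamma$ is WGT, and hence so is $\mathcal Z\simeq(\mathcal Z_\Gamma)^\Gamma$. Finally, $\mathcal B$ is the image of $\mathcal Z$ under the forgetful functor, so $\mathcal B$ is WGT. ∎
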